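# Sharp Conditions for the MIMO Waterfilling Game with Arbitrary Channel Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the game in which each link of a MIMO Gaussian interference channel maximizes its own rate. The known conditions for uniqueness of the Nash equilibrium (NE), and for convergence of totally asynchronous iterative waterfilling, compare the interference with the weakest mode of each direct channel. They are lost when that channel is ill conditioned and, for tall channels, when the SNR is high. We prove both properties for arbitrary channel matrices under each of three new conditions. The first is implied by the known ones. The second involves only signal-to-noise and interference-to-noise ratios. The third asks only that uniform power allocation give every stream an SINR of at least $2-2/d$, where $d$ is the rank of the link. The last two thresholds are exact, boundary included. We also give a necessary and sufficient condition on the channel matrices for the NE to be unique for all noise covariances and power budgets.

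## I. Introduction

Links that share a medium without coordination, as in subscriber lines or ad hoc wireless networks, form an interference channel. The simplest way to operate it is for each receiver to treat the other links as noise and for each transmitter to waterfill against that noise. This iterative waterfilling algorithm (IWFA) is the best-response dynamics of a noncooperative game. The basic questions are when the game has a unique NE and when the algorithm reaches it.

For parallel scalar channels these questions were raised by Yu, Ginis and Cioffi [4], and were later studied through complementarity [5] and contraction [6]. In the MIMO case, Arslan, Demirkol and Song [7] proved uniqueness for sufficiently weak interference, without a threshold. Scutari, Palomar and Barbarossa [1] obtained an explicit condition for square nonsingular direct channels by viewing waterfilling as a projection. They extended it to arbitrary channels in [2], at the cost of a factor that grows with the interference-to-noise ratio. More general constraints are treated in [3], which takes [2] as the state of the art for the present game. We know of no later improvement for this game.

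The difficulty is that the projection argument inverts the direct channel, although waterfilling does not use its weakest modes. For scalar channels one can discard the carriers that are never used [6]. In the MIMO case the unused directions rotate with the interference. We overcome this with an inequality that sharpens the nonexpansiveness of the projection, and we handle high SINR by a holomorphic extension of the waterfilling mapping. The results are as follows.

1. The NE is unique, and the asynchronous IWFA converges, under a condition (C1) that is weaker than those of [1], [2] (Theorems 3 and 6).
2. The same holds under a condition (C2) on SNRs and INRs, and under the SINR condition (C3). Each is necessary and sufficient in terms of the quantities it involves (Corollary 2).
3. The condition of [1] depends on the channels alone. For uniqueness we find the exact condition of that kind, for arbitrary channels (Theorem 5).

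We do not obtain an exact channel-only condition for convergence. Example 3 shows that it must differ from the one for uniqueness.

Section II describes the game and Section III gives a fixed-point criterion. Section IV proves the contraction properties. Sections V and VI treat uniqueness and convergence, Section VII gives examples, and Section VIII concludes.

## II. System Model and Problem Formulation

We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, $\rho$ for the spectral radius and $\sharp$ for the pseudoinverse. For a $d\times d$ matrix $W$, let $\operatorname{Re}W=(W+W^H)/2$ and $\Pi(W)=W-(\operatorname{Tr}W/d)I$. A matrix is *scalar* if it is a multiple of $I$.

### A. System Model

There are $Q$ links. Receiver $q$ observes
$$y_q=H_{qq}x_q+\sum_{r\ne q}H_{rq}x_r+n_q,$$
where the Gaussian noise has covariance $R_{n_q}\succ0$. The covariance $X_q$ of $x_q$ lies in $\mathscr Q_q=\{X\succeq0:\operatorname{Tr}X=P_q\}$, with $P_q>0$. We assume only that $H_{qq}\neq0$.

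A best response puts no power in $\ker H_{qq}$. We may therefore restrict every channel leaving transmitter $q$ to $(\ker H_{qq})^\perp$. This changes neither the equilibria nor the limiting behavior of the algorithm. *From now on, $H_{qq}$ has full column rank $d_q$.*

### B. Game Theoretical Formulation

For a profile $X=(X_q)$, put
$$R_q(X)=R_{n_q}+\sum_{r\ne q}H_{rq}X_rH_{rq}^H,\qquad N_q(X)=\big(H_{qq}^HR_q(X)^{-1}H_{qq}\big)^{-1}.$$
We call $N_q$ the effective noise. User $q$ maximizes $\log\det(I+N_q(X)^{-1}X_q)$ over $\mathscr Q_q$. The best response is
$$\mathrm{WF}_q(X)=(\mu_qI-N_q(X))^+,$$
where the water level $\mu_q$ makes the trace equal to $P_q$. The equilibria are the fixed points of $\mathrm{WF}=(\mathrm{WF}_q)$.

The matrix $\mathrm{WF}_q(X)$ is the Frobenius projection of $-N_q(X)$ onto $\mathscr Q_q$ [1], so $\mathrm{WF}$ is continuous. A matrix $X_q\in\mathscr Q_q$ equals $\mathrm{WF}_q(X)$ if and only if, for some real $\mu$,
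$$\Lambda_q:=X_q+N_q(X)-\mu I\succeq0,\qquad X_q\Lambda_q=0. \tag{1}$$

*Remark 1 - Related works.* Let $\kappa_q=\|R_{n_q}+\sum_{r\ne q}P_rH_{rq}H_{rq}^H\|/\lambda_{\min}(R_{n_q})$. Put $S_{qq}=0$ and, for $r\ne q$,
$$S_{qr}=\begin{cases}\|H_{qq}^\sharp H_{rq}\|^2&\text{if $H_{qq}$ has full row rank},\\ \kappa_q\|H_{qq}^\sharp\|^2\|H_{rq}\|^2&\text{otherwise}.\end{cases}$$
Uniqueness and asynchronous convergence are proved under
$$\rho(S)<1 \tag{C0}$$
in [1, Theorems 6 and 7] for square nonsingular channels, and in [2] in general. The restriction made in Section II-A does not increase any entry of $S$.

## III. Nash Equilibrium as a Fixed Point

In the totally asynchronous scheme [8], user $q$ updates at the times in an infinite set $\mathcal T_q$:
$$X_q^{(n+1)}=\begin{cases}\mathrm{WF}_q\big((X_r^{(\tau^q_r(n))})_r\big)&\text{if }n\in\mathcal T_q,\\ X_q^{(n)}&\text{otherwise}.\end{cases} \tag{2}$$
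Here $0\le\tau_r^q(n)\le n$, and $\tau_r^q(n)\to\infty$ along $\mathcal T_q$.

Call a product $\mathcal C=\prod_q\mathcal C_q$ of nonempty compact sets $\mathcal C_q\subseteq\mathscr Q_q$ *recurrent* if $\mathcal C_q\subseteq\mathrm{WF}_q(\mathcal C)$ for every $q$. The following is a variant of the asynchronous convergence theorem of [8].

**Lemma 1.** *An NE $X^\star$ exists. If $\{X^\star\}$ is the only recurrent set, then $X^\star$ is the only NE and every run of (2) converges to it.*

*Proof.* Existence follows from Brouwer's theorem, and every NE forms a recurrent set.

Given a run, let $\mathcal C_q$ be the set of cluster points of $X_q^{(n)}$. Each point of $\mathcal C_q$ is the limit of $X_q^{(n_j+1)}$ for some $n_j\to\infty$ in $\mathcal T_q$. Along a subsequence, the profiles read at the times $n_j$ converge to a point of $\mathcal C$. By continuity $\mathcal C$ is recurrent, so $\mathcal C=\{X^\star\}$. ∎

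## IV. Contraction Properties of the Multiuser Waterfilling Mapping

### A. Waterfilling and the Receive Filter

Fix a user and drop its index. For $R\succ0$, let $N=(H^HR^{-1}H)^{-1}$, let $X=(\mu I-N)^+$ have trace $P$, and put
$$M=\mu I-X,\qquad D=MN^{-1},\qquad T=MH^HR^{-1}.$$
The matrices $X,M,D,N$ commute. An eigenvalue $\nu$ of $N$ gives the eigenvalue $\min(\mu,\nu)$ of $M$ and $\min(\mu/\nu,1)$ of $D$. Hence
$$0\prec M\preceq\mu I,\qquad M\preceq N,\qquad 0\prec D\preceq I,\qquad DX=X, \tag{3}$$
$$TH=D,\qquad TR=MH^H,\qquad TRT^H=MD\preceq M. \tag{4}$$
Thus $T$ is a zero-forcing filter in which the unused modes are attenuated. Primes denote the same objects for a second covariance $R'$, with the same $H$ and $P$.

**Lemma 2.** *Let $\Delta=X-X'$. Then*
$$\|\Delta\|_F\le\|T(R-R')T'^H\|_F. \tag{5}$$
*If $R,R'\succeq R_n\succ0$ and $\Delta\neq0$, then also*
$$\|\Delta\|_F<\sqrt{\mu\mu'}\,\big\|R_n^{-1/2}(R-R')R_n^{-1/2}\big\|_F. \tag{6}$$

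*Proof.* Let $Y=T(R-R')T'^H$, $\Psi=I-D$ and $\Psi'=I-D'$. By (4),
$$Y=MD'-DM'=(\mu-\mu')I-\Delta-M\Psi'+\Psi M'.$$
Since $\operatorname{Tr}\Delta=0$, $X\Psi=0$ and $\Psi'X'=0$,
$$-\operatorname{Tr}(\Delta Y)=\|\Delta\|_F^2+\operatorname{Tr}(XM\Psi')+\operatorname{Tr}(M'X'\Psi)\ge\|\Delta\|_F^2. \tag{7}$$
The inequality holds because $XM$, $M'X'$, $\Psi$ and $\Psi'$ are positive semidefinite. Cauchy–Schwarz gives (5).

By (4), $C=M^{-1/2}TR_n^{1/2}$ has norm at most 1, and so does $C'$. Let $E=R_n^{-1/2}(R-R')R_n^{-1/2}$. Then $Y=M^{1/2}CEC'^HM'^{1/2}$, so (7) gives
$$\|\Delta\|_F^2\le\|M'^{1/2}\Delta M^{1/2}\|_F\,\|E\|_F.$$
Moreover,
$$\mu\mu'\|\Delta\|_F^2-\|M'^{1/2}\Delta M^{1/2}\|_F^2=\mu\operatorname{Tr}(X'\Delta^2)+\operatorname{Tr}(M'\Delta X\Delta).$$
Both terms on the right are nonnegative. If both vanish, then $X'\Delta=X\Delta=0$, so $\Delta^2=0$. This proves (6). ∎

### B. Contraction in the Frobenius Norm

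Let $\lambda_k$ denote the $k$-th largest eigenvalue. For $r\ne q$ and $1\le k\le d_q$, define
$$\mathrm{snr}_q(k)=P_q\lambda_k(H_{qq}^HR_{n_q}^{-1}H_{qq}),\qquad \mathrm{inr}_{qr}=P_r\|R_{n_q}^{-1/2}H_{rq}\|^2,\qquad \mathrm{inr}_q=\sum_{r\ne q}\mathrm{inr}_{qr},$$
$$m_q(k)=\frac1k\Big(1+\frac{k+\mathrm{inr}_q}{\mathrm{snr}_q(k)}\Big),\qquad \bar\mu_q=P_q\min_k m_q(k).$$
Let $\mathcal F_q$ be the set of vectors $t$ such that
$$\|H_{qq}^Ht\|\le1,\qquad t^HR_{n_q}t\le\bar\mu_q,\qquad \|t\|^2\le\frac{(1+\kappa_q)^2}{4\kappa_q}\|H_{qq}^\sharp\|^2. \tag{8}$$

**Lemma 3.** *At every feasible profile, $\mu_q\le\bar\mu_q$, and $T_q^Hu\in\mathcal F_q$ for every unit vector $u$.*

*Proof.* Drop the index $q$ and let $L=NH^HR^{-1}$. Every left inverse $F$ of $H$ satisfies the Gauss–Markov inequality
$$FRF^H-N=(F-L)R(F-L)^H\succeq0. \tag{9}$$
Take $F=N_0H^HR_n^{-1}$, where $N_0=(H^HR_n^{-1}H)^{-1}$. Let the columns of $V$ be orthonormal eigenvectors for the $k$ smallest eigenvalues of $N_0$. Then $\|V^HFR_n^{1/2}\|^2=P/\mathrm{snr}(k)$. By (3) and (9),
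$$k\mu=\operatorname{Tr}\big(V^H(X+M)V\big)\le P+\operatorname{Tr}(V^HFRF^HV)\le P+\frac{P\,(k+\mathrm{inr})}{\mathrm{snr}(k)}.$$
So $\mu\le\bar\mu$.

Let $t=T^Hu$. By (4), $H^Ht=Du$ and $t^HR_nt\le t^HRt\le u^HMu\le\mu$. This gives the first two constraints in (8).

For the third we argue as in Kantorovich's inequality. The spectrum of $R$ lies in $[\sigma,\kappa\sigma]$, where $\sigma=\lambda_{\min}(R_n)$. Hence $\kappa\sigma^2I\preceq(1+\kappa)\sigma R-R^2$. Since $Rt=HMu$, writing $y=\|Mu\|$ we get
$$\kappa\sigma^2\|t\|^2\le(1+\kappa)\sigma y-\frac{y^2}{\|H^\sharp\|^2}\le\frac{(1+\kappa)^2\sigma^2}{4}\|H^\sharp\|^2.\qquad∎$$

Define two nonnegative matrices with zero diagonal by
$$S^\star_{qr}=\max_{t\in\mathcal F_q}\|H_{rq}^Ht\|^2,\qquad K_{qr}(k)=m_q(k)\,\mathrm{inr}_{qr}\qquad(r\ne q).$$

**Theorem 1 (Contraction in the Frobenius norm).** *For feasible $X,X'$, let $e_r=\|X_r-X_r'\|_F$ and $\hat e_q=\|\mathrm{WF}_q(X)-\mathrm{WF}_q(X')\|_F$. Then*
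$$\hat e_q\le\sum_rS^\star_{qr}e_r.$$
*If $\hat e_q>0$ and $k\le d_q$, then also*
$$\frac{\hat e_q}{P_q}<\sum_rK_{qr}(k)\frac{e_r}{P_r}.$$

*Proof.* We have $R_q(X)-R_q(X')=\sum_{r\ne q}H_{rq}(X_r-X_r')H_{rq}^H$. By (5),
$$\hat e_q\le\sum_{r\ne q}\|T_qH_{rq}\|\,\|T_q'H_{rq}\|\,e_r.$$
By Lemma 3, both norms are at most $(S^\star_{qr})^{1/2}$. The second claim follows in the same way from (6) and $\mu_q,\mu_q'\le P_qm_q(k)$. ∎

### C. Contraction at High SINR

Let $p_q=P_q/d_q$, and let $\bar R_q$ be the value of $R_q$ at the uniform profile $X_r=p_rI$. Define
$$\mathrm{sinr}_q=p_q\,\lambda_{\min}\big(H_{qq}^H\bar R_q^{-1}H_{qq}\big).$$
In this subsection we write profiles, and the mapping $\mathrm{WF}$, in the coordinates $Z_q=X_q/p_q-I$. Put $\|Z\|=\max_q\|Z_q\|$. Let $\mathcal B$ be the open unit ball of this norm in the space of all tuples of complex matrices, Hermitian or not.

**Theorem 2 (Contraction at high SINR).** *Suppose that $\mathrm{sinr}_q\ge2-2/d_q$ for every $q$.*

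*(a) There is $\beta<1$ such that $\|\mathrm{WF}(Z)\|\le(1+\beta\|Z\|)/2$ for all feasible $Z$.*

*(b) Every NE $Z^\star$ lies in $\mathcal B$. There are $\alpha<1$ and a blockwise homeomorphism $\phi$ of $\mathcal B$, with $\phi(Z^\star)=0$, such that $\|\phi(\mathrm{WF}(Z))\|\le\alpha\|\phi(Z)\|$ for all feasible $Z\in\mathcal B$.*

*Proof.* Since the noise covariances are positive definite, there is $\beta\in[0,1)$ with $\bar R_q-R_{n_q}\preceq\beta\bar R_q$ for all $q$. If $d_q=1$, block $q$ of $\mathrm{WF}$ is identically zero. So fix $q$ with $d=d_q\ge2$, put $\gamma=2-2/d$, and drop the index.

For any complex tuple $Z$, write
$$R(Z)=\bar R+\sum_{r\ne q}p_rH_{rq}Z_rH_{rq}^H=\bar R^{1/2}(I+E)\bar R^{1/2}.$$
Here $E=J\operatorname{Diag}(Z_r)J^H$, where $J$ is the block row with entries $\sqrt{p_r}\,\bar R^{-1/2}H_{rq}$. Since $JJ^H\preceq\beta I$, we have $\|E\|\le\beta\|Z\|$.

We use two elementary facts. The first is
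$$\|\Pi(W)\|\le\gamma\|W\|. \tag{10}$$
It suffices to check this for unitary $W$, because the unit ball is the convex hull of the unitary matrices. In that case $\Pi(W)$ is normal, with eigenvalues $\frac1d\sum_{i\ne j}(w_j-w_i)$, where $|w_i|=1$. The second fact is that, for invertible $W$ and $c>0$,
$$\|W-cI\|\le c\iff\operatorname{Re}(W^{-1})\succeq I/(2c). \tag{11}$$
Both sides are equivalent to $WW^H\preceq c(W+W^H)$.

(a) For feasible $Z$ we have $R(Z)\preceq(1+\beta\|Z\|)\bar R$. Hence $0\prec M\preceq N\preceq2cI$, with $c=(1+\beta\|Z\|)p/(2\gamma)$. Block $q$ of $\mathrm{WF}(Z)$ is $-\Pi(M-cI)/p$. By (10), its norm is at most $\gamma c/p=(1+\beta\|Z\|)/2$.

(b) Part (a) gives $\|Z^\star\|\le1/(2-\beta)<1$. Now let $Z\in\mathcal B$ be complex. Then
$$\Big\|I+E-\frac{1+\beta}2I\Big\|\le\frac{1+\beta}2,$$
so (11) gives $\operatorname{Re}\big((I+E)^{-1}\big)\succeq I/(1+\beta)$. Therefore
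$$\operatorname{Re}\big(H^HR(Z)^{-1}H\big)\succeq\frac{\gamma}{(1+\beta)p}I.$$
So $N(Z)=(H^HR(Z)^{-1}H)^{-1}$ is holomorphic on $\mathcal B$. By (11), $\|N(Z)-cI\|\le c$, now with $c=(1+\beta)p/(2\gamma)$.

Put $F_q(Z)=-\Pi(N_q(Z))/p_q$, with $F_q=0$ if $d_q=1$. By (10), $F$ maps $\mathcal B$ holomorphically into the closed ball of radius $(1+\beta)/2<1$. For feasible $Z\in\mathcal B$, part (a) shows that all best responses are positive definite. Then $M=N$, so $\mathrm{WF}(Z)=F(Z)$.

We finish with the argument behind the Earle–Hamilton theorem [9]. For $\|B\|<1$, the Möbius map
$$W\mapsto(I-BB^H)^{-1/2}(W-B)(I-B^HW)^{-1}(I-B^HB)^{1/2}$$
is a biholomorphism of the open matrix unit ball that sends $B$ to $0$ [10]. Let $\phi$ apply this map to block $q$ with $B=Z_q^\star$.

The map $\tilde F=\phi\circ F\circ\phi^{-1}$ fixes $0$ and sends $\mathcal B$ into a compact subset of $\mathcal B$. Hence $\|\tilde F\|\le\alpha$ for some $\alpha<1$. Apply Schwarz's lemma to $\zeta\mapsto\psi(\tilde F(\zeta W/\|W\|))$, for every linear functional $\psi$ of norm 1. This gives $\|\tilde F(W)\|\le\alpha\|W\|$. ∎

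## V. Existence and Uniqueness of the NE

### A. Sufficient Conditions

**Theorem 3.** *For arbitrary channel matrices, the game has a unique NE, and no other recurrent set, under any one of the following conditions:*
$$\rho(S^\star)<1; \tag{C1}$$
$$\rho(K(k))\le1\quad\text{for some }k\le\min_qd_q; \tag{C2}$$
$$\mathrm{sinr}_q\ge2-2/d_q\quad\text{for all }q. \tag{C3}$$

*Proof.* Let $X^\star$ be an NE and let $\mathcal C$ be recurrent. Put $e_q=\max_{Y\in\mathcal C_q}\|Y-X_q^\star\|_F$. The maximizer has the form $\mathrm{WF}_q(X)$ with $X\in\mathcal C$, so Theorem 1 applies to it.

Under (C1), we get $e\le S^\star e$. Iterating gives $e=0$.

Under (C2), let $f_q=e_q/P_q$, and suppose that the support $\mathcal J$ of $f$ is nonempty. Then $K_{\mathcal{JJ}}f_{\mathcal J}>f_{\mathcal J}$ in every entry. Hence $\rho(K)\ge\rho(K_{\mathcal{JJ}})>1$, a contradiction.

Under (C3), Theorem 2(a) shows that $z=\max_{\mathcal C}\|Z\|$ satisfies $z\le(1+\beta z)/2$. So $\mathcal C\subset\mathcal B$. By Theorem 2(b), $h=\max_{\mathcal C}\|\phi(Z)\|$ satisfies $h\le\alpha h$, so $h=0$. ∎

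*Remark 2 - Comparison with (C0).* For square $H_{qq}$, the first constraint in (8) gives $S^\star_{qr}\le S_{qr}$. For tall $H_{qq}$, the third gives
$$S^\star_{qr}\le\frac{(1+\kappa_q)^2}{4\kappa_q^2}S_{qr}\le S_{qr}.$$
Thus (C0) implies (C1). Combining the first two constraints gives, for every $\theta\in[0,1)$, the explicit bound
$$S^\star_{qr}\le\rho\Big(H_{rq}^H\big(\theta H_{qq}H_{qq}^H+(1-\theta)R_{n_q}/\bar\mu_q\big)^{-1}H_{rq}\Big).$$
The inverse of the direct channel in [1] is replaced by a regularized inverse, which stays bounded when weak modes vanish.

*Remark 3 - Physical interpretation.* Take $k=1$ and bound the spectral radius by the largest row sum. Then (C2) holds if
$$\mathrm{inr}_q\,\big(1+\mathrm{snr}_q(1)+\mathrm{inr}_q\big)\le\mathrm{snr}_q(1)\quad\text{for all }q.$$
For instance, $\mathrm{inr}_q\le1/2$ and $\mathrm{snr}_q(1)\ge3/2$ suffice, whatever the shape of the channels. Condition (C3) holds whenever uniform power allocation gives every stream an SINR of at least 2, or about 3 dB. It places no separate limit on the number or the strength of the interferers.

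### B. Optimality of the Thresholds

**Theorem 4.** *(a) Let $k\ge1$, $s_q>0$ and $g_{qr}\ge0$ be given, with $g_{qq}=0$. Form $m_q(k)$ and $K(k)$ from $\mathrm{snr}_q(k)=s_q$ and $\mathrm{inr}_{qr}=g_{qr}$. If $\rho(K(k))>1$, some game with exactly these values has at least two equilibria.*

*(b) Let $d\ge2$ and $0<\gamma<2-2/d$. Some game with $d_q=d$ and $\mathrm{sinr}_q=\gamma$ for all $q$ has a continuum of equilibria.*

*Proof.* (a) Choose $w\ge0$, $w\ne0$, with $Kw=\rho(K)w$. For small $\delta>0$, define $\mu_q$ and $a_q$ by
$$\mu_q=\frac{1-\delta w_q}{k}+\frac{1+\frac1k\sum_rg_{qr}(1-\delta w_r)}{s_q},\qquad \frac1{a_q}=\mu_q-\delta w_q.$$
As $\delta\to0$, we have $1/a_q\to m_q(k)>1/s_q$. So $0<a_q<s_q$ for small $\delta$.

Take $k+2$ antennas, $P_q=1$, $R_{n_q}=I$, and
$$H_{qq}=\operatorname{Diag}(\sqrt{s_q}\,I_k,\sqrt{a_q}\,I_2),\qquad H_{rq}=\sqrt{g_{qr}}\,U,$$
where $U$ exchanges the last two coordinates. This game has the prescribed values.

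At the profile $X_q=\operatorname{Diag}\big(\tfrac{1-\delta w_q}kI_k,\ \delta w_q,\ 0\big)$, the first $k+1$ diagonal entries of $X_q+N_q(X)$ equal $\mu_q$. The last entry is $(1+\delta\sum_rg_{qr}w_r)/a_q$. It is at least $\mu_q$ exactly when $\sum_rg_{qr}w_r/a_q\ge w_q$. This is trivial if $w_q=0$. Otherwise it holds for small $\delta$, since the left side tends to $\rho(K)w_q>w_q$.

By (1), $X$ is an NE. By symmetry, $(UX_qU)$ is a second one.

(b) Let $g=d/(2d-2)$, so that $g<1/\gamma$. Take two groups of $d$ users, labeled $\sigma=\pm1$. Put $H_{qq}=I_d$, $P_q=d$ and $R_{n_q}=(1/\gamma-g)I$.

Antenna 1 of each receiver hears antenna 1 of one user of the other group. Antennas $2,\dots,d$ hear antenna 1 of the other $d-1$ users of its own group, one each. All these paths have power gain $g$, and there are no others. Then $\bar R_q=I/\gamma$, so $\mathrm{sinr}_q=\gamma$.

For $|\delta|<1$, let each user of group $\sigma$ play
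$$X_q=I+\sigma\delta\operatorname{Diag}\Big(1,-\frac1{d-1},\dots,-\frac1{d-1}\Big).$$
Then $N_q=I/\gamma+g\sigma\delta\operatorname{Diag}(-1,1,\dots,1)$. Since $1-g=g-\frac1{d-1}$, the matrix $X_q+N_q$ is scalar. So each of these profiles is an NE. ∎

### C. The Exact Condition on the Channels

We now fix the channels and let the noise covariances and power budgets vary. Users with $d_q=1$ have only one strategy. On the other users, form the directed graph with an arc $r\to q$ whenever $H_{rq}\ne0$. Call the arc *misaligned* if the range of $H_{rq}$ is not contained in that of $H_{qq}$. Put
$$G_{rq}=H_{qq}^\sharp H_{rq},\qquad W_q(\Delta)=\Delta_q+\sum_{r\ne q}G_{rq}\Delta_rG_{rq}^H.$$
Call two Hermitian matrices *opposed* if their product is diagonalizable with real nonpositive eigenvalues.

**Theorem 5.** *The NE is unique for all noise covariances and all power budgets if and only if both of the following hold.*

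*(U1) No misaligned arc lies on a directed cycle.*

*(U2) There is no nonzero tuple $\Delta$ of traceless Hermitian matrices, with real numbers $c_q$, such that $\Delta_q$ and $W_q(\Delta)-c_qI$ are opposed for every $q$.*

Condition (U2) plays the role of the P-matrix property in linear complementarity. Unique solvability of semidefinite complementarity problems was studied by Gowda and Song [11], who also use products of sums and differences of solutions, as in the next lemma.

**Lemma 4.** *Hermitian matrices $\Delta$ and $W$ are opposed if and only if $\Delta=X-X'$ and $W=\Lambda-\Lambda'$, where $X,X',\Lambda,\Lambda'\succeq0$ and $X\Lambda=X'\Lambda'=0$.*

*Proof.* Given such a representation, $\Delta W=-(X+X')(\Lambda+\Lambda')$. A product of two positive semidefinite matrices is diagonalizable with nonnegative eigenvalues [12, Corollary 7.6.2].

Conversely, let $\Delta$ and $W$ be opposed. Since $W\Delta W$ is Hermitian, distinct eigenspaces of $\Delta W$ are orthogonal for the form $W$. So $\Delta W$ has an eigenbasis $V$ for which $E=V^HWV$ is diagonal.

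Let $B=V^{-1}\Delta V^{-H}$. Then $BE$ is diagonal and nonpositive. If $E_{jj}\ne0$, the $j$-th coordinate vector is therefore an eigenvector of $B$, and $B_{jj}E_{jj}\le0$. Hence the positive and negative parts satisfy $B^+E^+=B^-E^-=0$. Take
$$X=VB^+V^H,\quad X'=VB^-V^H,\quad \Lambda=V^{-H}E^+V^{-1},\quad \Lambda'=V^{-H}E^-V^{-1}.\qquad∎$$

**Lemma 5.** *If (U1) fails, some choice of noise covariances and budgets gives at least two equilibria.*

*Proof.* We construct two disjoint convex invariant sets. The *bottom projector* of a Hermitian matrix with a simple smallest eigenvalue is the orthogonal projector onto the corresponding eigenvector.

*Step 1: three facts.*

(i) Let $G\ne0$ have at least two rows and two columns. Then $G(yy^H-zz^H)G^H$ is not scalar for some orthonormal $y,z$. Indeed, take right singular vectors, with $y$ a leading one; the matrix then has a positive and a nonpositive eigenvalue. It follows that $G^HUG$ is not scalar for the traceless matrix $U=\Pi(G(yy^H-zz^H)G^H)$.

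(ii) Let $E$ and $B$ be Hermitian and not scalar. Then there is a Hermitian $C$ such that $C$ and $C+E$ have bottom projectors $Y,Y'$ with $\operatorname{Tr}(BY)\ne\operatorname{Tr}(BY')$. To see this, take $C=\tau(I-vv^H)$, with $\|v\|=1$ and $\tau$ large. First-order perturbation gives
$$\operatorname{Tr}(BY')-\operatorname{Tr}(BY)=-\frac2\tau\big[\operatorname{Re}(v^HBEv)-(v^HBv)(v^HEv)\big]+O(\tau^{-2}).$$
If the bracket vanished for all unit $v$, the irreducible real polynomial $\|v\|^2$ would divide $(v^HBv)(v^HEv)$. Then $B$ or $E$ would be scalar.

(iii) Let $L$ be a left inverse of $H$, let the columns of $J$ be a basis of $\ker L$, and let $N_0\succ0$. As $\tau\to\infty$, the effective noise of $HN_0H^H+\tau JJ^H+E$ tends to $N_0+LEL^H$, uniformly for bounded $E\succeq0$. Indeed, in the basis $[H\ J]$ the effective noise is a Schur complement, and the eliminated block is at least $\tau I$.

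*Step 2: the cycle.* Let user 1 be the head of a misaligned arc on a cycle. Among the users reachable from 1 that have a misaligned arc into 1, choose a nearest one. Label a shortest path to it $1\to2\to\dots\to\ell$. Among these users there is no arc $r\to q$ with $r<q-1$, and no misaligned arc $r\to1$ with $r<\ell$.

Choose $\xi$ with $H_{11}^H\xi=0$ and $b=H_{\ell1}^H\xi\ne0$. For $2\le q\le\ell$, choose a left inverse $L_q$ of $H_{qq}$ with $G_q=L_qH_{q-1,q}\ne0$. If $H_{qq}^\sharp$ does not work, the columns of $H_{q-1,q}$ are orthogonal to the range of $H_{qq}$, and a rank-one correction does. Put $\Phi_q(Y)=G_qYG_q^H$.

*Step 3: two states.* By (i), choose $Y_1^+=yy^H$ and $Y_1^-=zz^H$ with $\Phi_2(Y_1^+-Y_1^-)$ not scalar. For $q=2,\dots,\ell$ in turn, apply (ii) with $E=\Phi_q(Y_{q-1}^+-Y_{q-1}^-)$. For $q<\ell$, take $B=G_{q+1}^HUG_{q+1}$ as in (i). For $q=\ell$, take $B=bb^H$.

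This gives matrices $C_q$ such that $C_q+\Phi_q(Y_{q-1}^\pm)$ has a bottom projector $Y_q^\pm$. The choice of $B$ keeps the next $E$ nonscalar, and at the end $b^HY_\ell^+b\ne b^HY_\ell^-b$. Exchanging the labels, and $y$ with $z$, if necessary, we find $f$ with $b^HY_\ell^+b>f>b^HY_\ell^-b$.

Read the index $0$ as $\ell$, and put
$$\Phi_1(Y)=(b^HYb)\,zz^H,\qquad C_1=I-yy^H-(1+f)zz^H.$$
Let $\Theta_q(Y)$ be the bottom projector of $C_q+\Phi_q(Y)$. Each $\Theta_q$ is continuous near $Y_{q-1}^\pm$ and maps that point to $Y_q^\pm$. Moreover, $\Theta_1$ is constant near each of $Y_\ell^\pm$.

We can therefore choose small closed balls $\mathcal K_q^\pm$ around $Y_q^\pm$, in the order $q=\ell,\dots,1$, with two properties. First, each $\Theta_q$ is defined on $\mathcal K_{q-1}^\pm$ and maps it into the interior of $\mathcal K_q^\pm$. Second, $\mathcal K_1^+\cap\mathcal K_1^-=\emptyset$.

*Step 4: the game.* For small $\epsilon>0$, put $P_q=\epsilon^{q-1}$ for $q\le\ell$, and give all other users the budget $\epsilon^\ell$ and any noise. Let
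$$L_1=H_{11}^\sharp+\epsilon^{-\ell}z\xi^H,\qquad s_1=\epsilon^{-\ell-1},\qquad s_q=P_{q-1}\quad(2\le q\le\ell).$$
By (iii), for $q\le\ell$ and a large constant $c_q$, we can choose $R_{n_q}$ so that $N_q(X)$ is always within $\epsilon s_q$ of
$$c_qI+s_qC_q+\sum_{r\ne q}L_qH_{rq}X_rH_{rq}^HL_q^H.$$

The term of the predecessor is $s_q[\Phi_q(X_{q-1}/P_{q-1})+O(\epsilon)]$, and every other term is $O(\epsilon s_q)$. For $q\ge2$, this holds because the other interferers have budgets at most $\epsilon^q$. For $q=1$, the users $2,\dots,\ell-1$ satisfy $\xi^HH_{r1}=0$ and contribute $O(1)$, while the users off the cycle contribute $O(\epsilon^{-\ell})$.

Also $P_q\le\epsilon s_q$. So, when $X_{q-1}/P_{q-1}\in\mathcal K_{q-1}^\pm$ and $\epsilon$ is small, the gap between the two smallest eigenvalues of $N_q$ exceeds $P_q$. User $q$ then uses only the bottom eigenvector, and
$$\mathrm{WF}_q(X)/P_q=\Theta_q(X_{q-1}/P_{q-1})+O(\epsilon)$$
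uniformly.

Hence, for each sign, $\mathrm{WF}$ preserves the compact convex set of feasible profiles with $X_q/P_q\in\mathcal K_q^\pm$ for all $q\le\ell$. Brouwer's theorem gives an NE in each of these two disjoint sets. ∎

*Proof of Theorem 5.* By Lemma 5 we may assume (U1). Let $N(R)=(H^HR^{-1}H)^{-1}$. The identity $(R+HEH^H)R^{-1}HN(R)=H(N(R)+E)$ gives
$$N(R+HEH^H)=N(R)+E \tag{12}$$
whenever both arguments are positive definite.

Given a nonzero traceless tuple $\Delta$, choose a strongly connected component $\mathcal I$ on which $\Delta$ is nonzero, such that $\Delta$ vanishes on all other components from which $\mathcal I$ can be reached. Replacing $\Delta$ by zero outside $\mathcal I$ does not change $W_q(\Delta)$ for $q\in\mathcal I$. By (U1), $H_{rq}=H_{qq}G_{rq}$ within $\mathcal I$. So if $X-X'=\Delta$, then (12) gives
$$N_q(X)-N_q(X')=W_q(\Delta)-\Delta_q\qquad(q\in\mathcal I). \tag{13}$$

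*Sufficiency.* Let $X\ne X'$ be equilibria, and let $\Delta=X-X'$. By (1) and (13), for $q\in\mathcal I$,
$$W_q(\Delta)-(\mu_q-\mu_q')I=\Lambda_q-\Lambda_q'.$$
Zero is opposed to every Hermitian matrix. So, by Lemma 4, the restriction of $\Delta$ to $\mathcal I$ violates (U2).

*Necessity.* Let $\Delta$ violate (U2), and restrict it to $\mathcal I$. For $q\in\mathcal I$ with $\Delta_q\ne0$, Lemma 4 gives $X_q,X_q',\Lambda_q,\Lambda_q'$ representing $\Delta_q$ and $W_q(\Delta)-c_qI$. If $\Delta_q=0$, take a unit eigenvector $v$ of $W_q(\Delta)$ and let $c_q$ be its eigenvalue. Put $X_q=X_q'=vv^H$, and let $\Lambda_q,\Lambda_q'$ be the positive and negative parts of $W_q(\Delta)-c_qI$. In both cases set $P_q=\operatorname{Tr}X_q=\operatorname{Tr}X_q'>0$.

Give the users outside $\mathcal I$ any noise and budgets. Those that have $d_r=1$, or from which $\mathcal I$ can be reached, form a game of their own. Fix them at one of its equilibria.

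For $q\in\mathcal I$, take $R_{n_q}=I+H_{qq}E_qH_{qq}^H$. By (12), for large $\mu_q$ we can choose $E_q\succeq0$ so that
$$N_q(X)=\mu_qI-X_q+\Lambda_q.$$
Then (13) gives $N_q(X')=(\mu_q-c_q)I-X_q'+\Lambda_q'$. So both profiles satisfy (1) on $\mathcal I$.

The remaining users do not affect the best responses of the users already fixed. By existence of an NE in their subgame, each of the two profiles extends to an NE. ∎

*Remark 4 - Special cases.* For square channels (U1) is automatic, and (U2) is the exact form of the uniqueness condition of [1]. For generic tall channels with at least two multi-stream users, (U1) fails, however weak the cross channels are. So a dependence on noise or power, as in [2] and in (C1)–(C3), cannot be avoided.

We do not claim that (U2) can be checked efficiently in general. For two users there is an explicit test, in the spirit of the positive definiteness condition of [5]. On traceless Hermitian matrices with the Frobenius inner product, let
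$$\mathcal A_1(\Delta)=\Pi(G_{21}\Delta G_{21}^H),\qquad \mathcal A_2(\Delta)=\Pi(G_{12}\Delta G_{12}^H),\qquad \omega=\tfrac12\inf_{t>0}\|t\mathcal A_1+t^{-1}\mathcal A_2^*\|.$$

**Corollary 1.** *Let $Q=2$, with square direct channels. Then $\omega\le\rho(S)$. If $\omega<1$, the NE is unique for all noise covariances and budgets. If $d_1=d_2=2$ and $\omega>1$, it is not unique for some of them.*

*Proof.* We have $\omega\le(\|\mathcal A_1\|\|\mathcal A_2\|)^{1/2}\le(S_{12}S_{21})^{1/2}=\rho(S)$. Let $f_q=\operatorname{Tr}(\Delta_qW_q(\Delta))$. Then
$$tf_1+t^{-1}f_2=t\|\Delta_1\|_F^2+t^{-1}\|\Delta_2\|_F^2+\langle\Delta_1,(t\mathcal A_1+t^{-1}\mathcal A_2^*)\Delta_2\rangle.$$
If $\omega<1$, this form is positive definite for some $t$. A violation of (U2) would give $f_1,f_2\le0$, so (U2) holds.

If $\omega>1$, then $\mathcal A_1,\mathcal A_2\neq0$, and no convex combination of $f_1$ and $f_2$ is positive semidefinite. Yuan's lemma [13] states that two real quadratic forms with this property are both negative at some point $\Delta$. Let $c_q$ be an eigenvalue of $W_q(\Delta)$. The $2\times2$ matrix $\Delta_q(W_q(\Delta)-c_qI)$ is singular with negative trace, so its factors are opposed. Thus (U2) fails. ∎

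## VI. MIMO Asynchronous Iterative Waterfilling Algorithm

The asynchronous IWFA of [1], [2] is the scheme (2), and we use it unchanged. It includes the sequential and simultaneous algorithms, and each user needs only its own channel and its measured covariance $R_q$.

**Theorem 6.** *For arbitrary channel matrices, suppose that (C1), (C2) or (C3) holds. Then the asynchronous IWFA converges to the unique NE, from every feasible starting point and for every admissible schedule.*

*Proof.* Combine Theorem 3 with Lemma 1. ∎

Call a game *globally stable* if it has a unique NE and every run of (2) converges to it. Theorems 4 and 6 give two exact statements.

**Corollary 2.** *(a) Fix $k$ and the values of $\mathrm{snr}_q(k)>0$ and $\mathrm{inr}_{qr}\ge0$. All games with these values, in all dimensions, are globally stable if and only if $\rho(K(k))\le1$.*

*(b) Fix $d\ge2$ and $\gamma>0$. All games with $d_q=d$ and $\mathrm{sinr}_q\ge\gamma$ for every $q$, with any number of users, are globally stable if and only if $\gamma\ge2-2/d$.*

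These statements concern classes of games. An individual game may be globally stable without satisfying any of (C1)–(C3).

## VII. Examples

*Example 1 - Rayleigh fading.* Fix $Q\ge2$ and $p>0$. Let all channels be $d\times d$, with independent complex Gaussian entries of variance $1/d$ on direct links and $\epsilon/d$ on cross links. Take $R_{n_q}=I$ and $P_q=dp$, and let $d\to\infty$.

The variable $d^2/\|H_{qq}^{-1}\|^2$ is exponential with mean 1 [14]. Also $S_{qr}\ge\|H_{qq}^{-1}\|^2\|u^HH_{rq}\|^2$, where $u$ is the weakest left singular vector of $H_{qq}$, and $\|u^HH_{rq}\|^2/\epsilon\to1$ in probability. So (C0) fails with probability tending to 1 as soon as $\epsilon d^2\to\infty$.

Now fix $\epsilon$ and take $k=\lceil d/2\rceil$. Let $\lambda>0$ be the median of the Marchenko–Pastur law of ratio 1. Standard limits [15] give $\mathrm{inr}_{qr}/k\to8p\epsilon$ and $\mathrm{snr}_q(k)/k\to2p\lambda$ in probability. Hence
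$$\rho(K(k))\to\eta\Big(1+\frac{1+\eta}{2p\lambda}\Big),\qquad\eta=8(Q-1)p\epsilon.$$
The interference level certified by (C2) is a positive constant, whereas that certified by (C0) is at most of order $d^{-2}$.

*Example 2 - Many receive antennas.* Let $R_{n_q}=\sigma^2I$. Suppose that the range of each $H_{qq}$ meets the span of the ranges of the $H_{rq}$, $r\ne q$, only in $0$. This is generic when every receiver has at least $\sum_rd_r$ antennas.

Some left inverse $F$ of $H_{qq}$ then annihilates all the interference, and (9) gives $N_q\preceq\sigma^2FF^H$. So (C3) holds for all small $\sigma$, however strong the cross channels are. In contrast, (C0) fails for all small $\sigma$ whenever two users interfere with each other, because their $\kappa_q$ tend to infinity.

*Example 3 - Uniqueness without convergence.* Let
$$H_{11}=H_{22}=I_2,\qquad H_{21}=\sqrt a\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad H_{12}=\sqrt a\begin{pmatrix}0&0\\1&0\end{pmatrix}.$$
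Then $\mathcal A_2^*=-\mathcal A_1$, so $\omega=0$, while $\rho(S)=a$ is arbitrary. By Corollary 1, the NE is always unique.

Take $a=2$, $P_1=P_2=1$, $R_{n_1}=\operatorname{Diag}(1,2)$ and $R_{n_2}=\operatorname{Diag}(2,1)$. When one user transmits on a single antenna, so does the best response of the other. User 2 picks the antenna index of user 1, and user 1 picks the index that user 2 does not use. The sequential IWFA therefore cycles. For scalar channels, such a gap between uniqueness and stability is noted in [16].

## VIII. Conclusions

For arbitrary channel matrices, we have weakened the conditions of [1], [2] for uniqueness of the NE and convergence of the asynchronous IWFA. In terms of SNRs and INRs, and in terms of the SINR under uniform power allocation, the thresholds obtained are exact for both properties. We have also characterized the channels for which the NE is unique for all noise covariances and budgets. The corresponding characterization for convergence remains open.
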